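\documentclass[preprintnumbers]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Geometry-Independent Signatures of TeV-Scale Extra Dimensions at CLIC}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The indirect reach of CLIC for Kaluza-Klein gauge bosons, about $15\sqrt s$, was obtained for one flat extra dimension. It is extended here to any number $\delta$ of extra dimensions, any compact geometry of non-negative Ricci curvature, and any location of the fermions. We prove two lower bounds on the Kaluza-Klein exchange sum. The first is in terms of the volume, is optimal for every $\delta$, and shows that the one-dimensional reach is a floor. The second is in terms of the lightest Kaluza-Klein mass, with an optimal $\delta$-independent constant. At Born level and with statistical errors only, 5~ab$^{-1}$ at 3 TeV then probes volume scales of at least 150 (300) TeV for $\delta=2$ (3) when the brane radius is half the compactification radius. For thin branes it probes a lightest mass of about 26 TeV or more in every such geometry with $\delta\le7$.
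\end{abstract}

\maketitle

\section{Introduction}

A multi-TeV $e^+e^-$ collider is sensitive to three kinds of extra dimensions: ($i$) large ones felt only by gravity~\cite{add}, ($ii$) TeV-scale ones in which the Standard Model (SM) gauge fields propagate~\cite{ant}, and ($iii$) warped ones~\cite{rs}. Rizzo~\cite{rizzo} surveyed their signatures at CLIC and found search reaches of 15--80 TeV. The upper end belongs to class ($ii$), where exchange of the Kaluza-Klein (KK) gauge bosons generates dimension-6 operators. That reach, $M_c\simeq15\sqrt s$, assumes one extra dimension with the fermions at an orbifold fixed point. For $\delta>1$ the KK sums diverge, and Ref.~\cite{rizzo} expects stricter bounds but quotes no reach.

Other fits and projections also treat $\delta=1$~\cite{rw,cl,ewfit}, or constrain the contact operators without reference to a geometry~\cite{wy,clic}. For $\delta>1$ the sums have been evaluated on particular toroidal orbifolds with particular regulators, and in those examples the bounds do strengthen~\cite{many}. For general internal spaces there are geometric estimates of KK masses~\cite{geom}, but these do not control the couplings to a localized fermion. To our knowledge, no limit valid for all shapes has been given.

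In what follows we derive such limits for all spaces with non-negative Ricci curvature. This class contains the toroidal orbifolds, spheres, Calabi-Yau and $G_2$ spaces, and their products. Our volume bound is a comparison with flat space of the type introduced by Cheeger and Yau~\cite{cy}. A mass bound with an unspecified universal constant can be deduced from the work of Kannan, Lov\'asz and Simonovits and of E.~Milman~\cite{kls}. Our use of the distance from an isoperimetric region follows Gromov's method, as applied by Milman. The explicit constants, the optimal $\delta$-independent one among them, and the collider consequences are the new content.

\section{Signatures}

We let the SM gauge fields propagate on the product of Minkowski space with a compact, connected, $\delta$-dimensional space $X$ with $\mathrm{Ric}\ge0$. Here $X$ is a Riemannian manifold or orbifold, with convex boundary if it has one, or a convex body in flat space. Let $\mu$ be the volume measure normalized to unity. The vector modes obey $-\nabla^2\phi_n=m_n^2\phi_n$ with Neumann conditions, $\int\phi_n^2d\mu=1$ and $\phi_0=1$.

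A chiral fermion is described by a probability distribution $\rho$ on $X$. Its coupling to mode $n$ is the SM one times $c_n=\int\phi_n\,d\rho$. For $M_Z\ll\sqrt s\ll m_1$ the tower changes each gauge propagator from $1/q^2$ to $1/q^2-V$, where
\begin{equation}
V=\sum_{n\ge1}\frac{c_n^2}{m_n^2}.
\end{equation}
Up to a factor $M_W^2$ this is the parameter of Rizzo and Wells~\cite{rw}. In the model of Ref.~\cite{rizzo}, $V=\pi^2R_c^2/3$ with $R_c=1/M_c$. An indirect search limits $V$ from above, so we need to bound it from below.

The first result concerns the volume. Suppose that $\rho$ lies within a distance $a$ of a point $P$. Let $1/N$ be the fraction of the full solid angle seen from $P$; thus $N=1$ at an ordinary point, and $N$ is the order of the isotropy group at an orbifold point. Define $R_c=1/M_c$ and $R$ by
\begin{equation}
N\,\mathrm{Vol}(X)=(2\pi R_c)^\delta=\omega_\delta R^\delta ,
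\end{equation}
where $\omega_\delta$ is the volume of the unit ball. For $S^1/Z_2$ and its powers, with $P$ fixed by the whole group, $R_c$ is the usual (geometric mean) radius. We will show that for $a<R$
\begin{equation}
V\ \ge\ \frac{R^2}{\delta^2}\int_{(a/R)^\delta}^1(1-v)^2\,v^{2/\delta-2}\,dv ,
\label{vol}
\end{equation}
and that equality is attained for every $\delta$ and $a$. For $\delta=1$ and $a\to0$ the right side is exactly $\pi^2R_c^2/3$. For $\delta\ge2$ and any $a\le R_c$ it is larger. Every limit on $M_c$ derived for one dimension therefore holds for all $\delta\ge2$ and all shapes.

The second result concerns the lightest KK mass, which a small volume does not control, since $X$ may be long and thin. Define the width of the fermion by
\begin{equation}
\epsilon=\sup_{|\nabla u|\le1}\ \inf_c\int|u-c|\,d\rho .
\end{equation}
This is at most the mean distance from any point, so $\epsilon\le a$. Let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$. We will show that
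\begin{align}
m_1\big(\sqrt V+\sqrt3\,\epsilon\big)&\ \ge\ C_\delta\equiv\frac{j_{\delta/2-1}}{\sqrt3\,\delta},\label{mass}\\
m_1\big(\sqrt V+2\epsilon\big)&\ \ge\ C_*\equiv\sqrt{\frac{1-\ln2}{2}}=0.392 .\label{free}
\end{align}
No $\delta$-independent constant larger than $C_*$ is possible. The constant $C_1$ is optimal, and Table~\ref{tab1} shows that for $\delta\le7$ the constant $C_\delta$ is within 27\% of the best possible one.

\begin{table}[htbp]
\caption{The constant in Eq.~(\ref{mass}), and an upper limit on any valid replacement for it, obtained from Eq.~(\ref{cone}).}
\label{tab1}
\begin{tabular}{l|ccccccc}
$\delta$&1&2&3&4&5&6&7\\ \hline
$C_\delta$&0.907&0.694&0.605&0.553&0.519&0.494&0.475\\
upper limit&0.907&0.842&0.778&0.730&0.695&0.667&0.645
\end{tabular}
\end{table}

The derivations use three published facts. They hold for spaces that satisfy the curvature condition RCD$(0,\delta)$ with their volume measure, which include all of ours~\cite{gkms,apps}. Below, all areas are divided by $\mathrm{Vol}(X)$.

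(A) If $A(r)$ is the area of the sphere of radius $r$ about $P$, then $A(r)/r^{\delta-1}$ is non-increasing (Bishop-Gromov~\cite{sturm}). Its limit at $r=0$ is $\delta/R^\delta$.

(B) Let $I(v)=I(1-v)$ be the least perimeter of a region of measure $v$, where the boundary of $X$ is not counted. Then $I$ is continuous and $I^{\delta/(\delta-1)}$ is concave. For each $v_0\in(0,1)$ a minimizing region $E$ exists. Let $u$ be the signed distance from its boundary, negative inside. There is a constant $H$ such that, as distributions, $\nabla^2u\le H$ outside $E$ and $\nabla^2u\ge H$ inside. The area of the level set $u=r$ has upper limit at most $I(v_0)$ as $r\to0^\pm$. These statements follow from Theorems 1.1 and 1.2 of Ref.~\cite{apps} and the Heintze-Karcher estimate proved there. For $\delta=1$, $I$ is constant and the remaining statements are elementary, with $H=0$.

(C) The function $K(\tau)=\sum_{n\ge0}\phi_n(P)^2e^{-\tau m_n^2}$ has $\tau^{\delta/2}K(\tau)$ non-decreasing (Li-Yau~\cite{ly}). Also, a function with $|\nabla u|\le1$ has variance at most $2\tau$ with respect to the heat kernel at time $\tau$~\cite{bgl}.

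Our starting point is the Cauchy-Schwarz inequality applied to the mode expansion of a Lipschitz function $\psi$,
\begin{equation}
\Big|\int\psi\,d\mu-\int\psi\,d\rho\Big|\le\sqrt V\,\Big(\int|\nabla\psi|^2d\mu\Big)^{1/2}.
\label{cs}
\end{equation}
If $\rho$ is singular, one applies it first to $e^{\tau\nabla^2}\psi$ and then lets $\tau\to0$.

We begin with Eq.~(\ref{vol}). Let $F(r)$ be the measure of the ball of radius $r$ about $P$, so that $F'=A$. Fact (A) gives both $A\le\delta F/r$ and $A\le\delta r^{\delta-1}/R^\delta$. Eliminating $r$,
\begin{equation}
A\le\ell_0(F),\qquad \ell_0(v)=\frac{\delta}{R}\,v^{1-1/\delta},
\end{equation}
and in addition $F(a)\le v_a\equiv(a/R)^\delta$. Set $\gamma(v)=(1-v)/\ell_0(v)$ for $v>v_a$ and $\gamma=0$ otherwise. Take $\psi=\int_0^r\gamma(F)\,dr'$, with $r$ the distance from $P$. Then $\psi$ vanishes on the support of $\rho$, $\int|\nabla\psi|^2d\mu=\int\gamma^2dv$, and
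\begin{equation}
\int\psi\,d\mu=\int\gamma(F)(1-F)\,dr\ \ge\ \int\frac{\gamma\,(1-v)}{\ell_0}\,dv=\int\gamma^2dv .
\end{equation}
Equation~(\ref{cs}) now gives $V\ge\int\gamma^2dv$, which is Eq.~(\ref{vol}).

To see that it is optimal, take a flat ball, or a convex sector of one, with a radially symmetric $\rho$. Gauss's law gives
\begin{equation}
V=\int\frac{(F_\rho-F)^2}{A}\,dr ,
\label{gauss}
\end{equation}
where $F_\rho(r)$ is the probability within radius $r$. Equality in Eq.~(\ref{vol}) holds when $\rho=\mu$ for $r<a$ and the remaining probability lies on the sphere $r=a$.

Performing the integral in Eq.~(\ref{vol}), and dropping a positive remainder when $\delta\ge3$, we find
\begin{equation}
V\ge\pi R_c^2\Big[\ln\frac1{v_a}-\frac32+2v_a-\frac{v_a^2}2\Big]\quad(\delta=2),\qquad
V\ge\frac{R^2}{\delta(\delta-2)}\Big[\Big(\frac Ra\Big)^{\delta-2}-\frac{\delta^2}{\delta+2}\Big]\quad(\delta\ge3).
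\end{equation}
The right side of Eq.~(\ref{vol}) decreases with $a$. For $\delta=2$ it is $3.73$, $7.72$ and $17.7$ times $R_c^2$ at $a/R_c=1$, $0.5$ and $0.1$. For $\delta\ge3$ we have $R/R_c=2\sqrt\pi\,\Gamma(1+\delta/2)^{1/\delta}>3.8$ and $\delta^2/(\delta+2)<\frac12(3.8)^{\delta-2}$. Hence $a\le R_c$ implies $V/R_c^2>3.8^\delta/[2\delta(\delta-2)]>9$. All of these values exceed $\pi^2/3=3.29$, as claimed.

Next we turn to the mass bounds. The idea is that a small $V$ forbids a narrow neck in $X$, and without a neck there is no light mode. Fix $v_0$ and take $u$ from (B). Now let $F(r)=\mu(u<r)$ and $A=F'$. Since $|\nabla u|=1$ almost everywhere, $A(r)$ is the area of the level set for almost every $r$, so $A\ge I(F)$.

Integrating the Laplacian bounds against non-negative functions of $u$ gives $A'\le HA$ for $r>0$ and $A'\ge HA$ for $r<0$. Thus $A-HF$ does not increase as we move away from $r=0$ in either direction, and
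\begin{equation}
I(F)\le A\le\ell(F),\qquad\ell(v)=I(v_0)+H(v-v_0).
\label{line}
\end{equation}
Let $\gamma(v)\ge0$ be bounded, let $c$ be a median of $u$ with respect to $\rho$, and take $\psi=|\int_c^u\gamma(F)\,dr|$. Then $\int\psi\,d\rho\le\epsilon\sup\gamma$ and $\int|\nabla\psi|^2d\mu=\int\gamma^2dv$. With $b(v)=\min(v,1-v)$,
\begin{equation}
\int\psi\,d\mu=\int_{r<c}\gamma(F)F\,dr+\int_{r>c}\gamma(F)(1-F)\,dr\ \ge\ \int_0^1\frac{\gamma b}{\ell}\,dv .
\end{equation}
The last expression does not depend on where the fermion sits. Equation~(\ref{cs}) becomes
\begin{equation}
\sqrt V\,\Big(\int_0^1\gamma^2dv\Big)^{1/2}+\epsilon\sup\gamma\ \ge\ \int_0^1\frac{\gamma b}{\ell}\,dv .
\label{master}
\end{equation}

To connect $I$ with $m_1$, choose the sign of $\phi_1$ so that $\mu(\phi_1>0)\le1/2$. The positive part of $\phi_1$ has Rayleigh quotient $m_1^2$. Its decreasing rearrangement $g(v)$ is bounded and vanishes at $v=1/2$. The rearrangement inequality, which follows from the coarea formula and Cauchy-Schwarz~\cite{berard}, gives
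\begin{equation}
m_1^2\int_0^{1/2}g^2\,dv\ \ge\ \int_0^{1/2}I(v)^2g'^2\,dv .
\label{ps}
\end{equation}

For Eq.~(\ref{mass}) choose $v_0=1/2$ and $\gamma=b$. By convexity $1/\ell(v)+1/\ell(1-v)\ge2/I(\frac12)$. Since $\int b^2dv=1/12$ and $\sup b=1/2$, Eq.~(\ref{master}) gives
\begin{equation}
\sqrt V+\sqrt3\,\epsilon\ \ge\ \frac1{\sqrt{12}\,I(\frac12)} .
\label{neck}
\end{equation}
The concavity in (B) implies $I(v)\ge I(\frac12)(2v)^{1-1/\delta}$ for $v\le1/2$. Insert this in Eq.~(\ref{ps}) and substitute $2v=(r/r_0)^\delta$ with $r_0=\delta/[2I(\frac12)]$. The ratio of the two integrals becomes the Dirichlet Rayleigh quotient of a radial function on a flat $\delta$-ball of radius $r_0$. Therefore $m_1\ge j_{\delta/2-1}/r_0$, and Eq.~(\ref{neck}) turns this into Eq.~(\ref{mass}).

For Eq.~(\ref{free}) we use every $v_0<1/2$. Equation~(\ref{line}) gives $\ell(1-v_0)\ge I(1-v_0)=\ell(v_0)$, so $H\ge0$. It also gives $\ell(0)\ge0$, so $H\le I(v_0)/v_0$. Together these imply $\ell(v)\le I(v_0)\max(1,v/v_0)$.

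Choose $\gamma=b\min(1,v_0/v)$. The right side of Eq.~(\ref{master}) is then at least $\int\gamma^2dv/I(v_0)$, while
\begin{equation}
\sup\gamma=v_0,\qquad\int_0^1\gamma^2dv=v_0^2\Big(\kappa-\frac23v_0\Big),\qquad\kappa\equiv\int_0^1\frac{b^2}{v^2}\,dv=2-2\ln2 .
\end{equation}
Since $\kappa-1/3>1/4$ and $2/(3\kappa)<11/10$, it follows for all $v<1/2$ that
\begin{equation}
(\sqrt V+2\epsilon)^2\,I(v)^2\ \ge\ \kappa\,Q(v),\qquad Q(v)=v^2\Big(1-\frac{11}{10}v\Big).
\label{prof}
\end{equation}
The function $\chi=v^{-1/2}(1-v-v^2)$ is positive on $(0,\frac12]$, and there
\begin{equation}
-(Q\chi')'-\frac\chi4=\frac7{40}\,v^{1/2}\,(1+15v-33v^2)>0 .
\end{equation}
Now integrate the identity
\begin{equation}
Qg'^2=Q\Big(g'-\frac{\chi'}{\chi}g\Big)^2+\Big(\frac{Q\chi'}{\chi}g^2\Big)'-\frac{(Q\chi')'}{\chi}\,g^2
\end{equation}
from 0 to $1/2$. The boundary terms vanish because $g(\frac12)=0$ and $Q\chi'/\chi\simeq-v/2$ at small $v$. Hence $\int Qg'^2\ge\frac14\int g^2$. Equations~(\ref{ps}) and (\ref{prof}) then give $m_1^2(\sqrt V+2\epsilon)^2\ge\kappa/4$, which is Eq.~(\ref{free}).

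To test these constants, let $X$ be a narrow convex sector of the unit ball, so that $F=r^\delta$. Spread $\rho$ uniformly over the cross section at which $F=1/2$. The width $\epsilon$ tends to zero with the opening angle. The first radial Neumann mode shows that $m_1\le j_{\delta/2}$, and Eq.~(\ref{gauss}) gives $V$ exactly. Thus
\begin{equation}
m_1^2V\ \le\ \frac{j_{\delta/2}^2}{\delta}\Big[\frac1{\delta+2}+\frac{2^{1-2/\delta}-1}{\delta-2}-1+2^{-2/\delta}\Big],
\label{cone}
\end{equation}
with the limit understood at $\delta=2$. The square root of the right side is the lower row of Table~\ref{tab1}. As $\delta\to\infty$ we have $j_{\delta/2}/\delta\to1/2$, and $\delta$ times the bracket tends to $\kappa$. The right side therefore tends to $\kappa/4=C_*^2$, which proves that $C_*$ is optimal.

So far the sum has been regulated by the thickness of the fermion. The literature also uses a point-like brane with either a Gaussian form factor or a truncated sum~\cite{rw,many}. Both can be treated as well. The Gaussian sum is
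\begin{equation}
V(\tau)=\sum_{n\ge1}\frac{\phi_n(P)^2}{m_n^2}\,e^{-\tau m_n^2}=\int_\tau^\infty(K-1)\,d\tau' .
\end{equation}
It corresponds to taking for $\rho$ the heat kernel at time $\tau/2$. By (C), Eqs.~(\ref{mass}) and (\ref{free}) apply with $\epsilon\le\sqrt\tau$.

At short times $K\simeq(\pi R_c^2/\tau)^{\delta/2}$, so by (C) $K$ is at least this large at all times. Also $K\ge1$. Integrating up to $\tau'=\pi R_c^2$ gives, for $\delta\ge2$ and $\tau\le\pi R_c^2$,
\begin{equation}
V(\tau)\ge\pi R_c^2\Big[\ln\frac{\pi R_c^2}{\tau}-1\Big]+\tau .
\end{equation}

Let $V_\Lambda$ be the point-brane sum over $0<m_n\le\Lambda$, and set $\tau=(\delta+2)/(2\Lambda^2)$. With $z_n=\tau m_n^2$, the quantity $e^{-z_n}(1+z_n-2z_n^2/\delta)$ never exceeds 1, and it is negative when $m_n>\Lambda$. Multiplying by $\phi_n(P)^2/m_n^2$ and summing,
\begin{equation}
V_\Lambda\ \ge\ V(\tau)+\tau\sum_{n\ge1}\phi_n(P)^2e^{-z_n}\Big(1-\frac{2z_n}{\delta}\Big)\ \ge\ V(\tau)-\tau .
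\end{equation}
The last step is the statement $(\tau^{\delta/2}K)'\ge0$, with the zero mode moved to the other side. Consequently
\begin{equation}
m_1\Big[\sqrt{V_\Lambda}+\frac{1+\sqrt3}{\Lambda}\sqrt{\frac{\delta+2}2}\Big]\ge C_\delta ,\qquad
V_\Lambda\ge\pi R_c^2\Big[\ln\frac{2\pi\Lambda^2R_c^2}{\delta+2}-1\Big]\quad(\delta\ge2).
\label{cut}
\end{equation}
The second bound exceeds the one-dimensional value once $\Lambda>1.12\sqrt{\delta+2}\,M_c$. Every KK mode adds a non-negative amount to $V$, so Eq.~(\ref{cut}) holds whatever happens to the couplings above $\Lambda$.

Lastly we convert these bounds into search reaches. Write an experimental limit as $V<1/M_V^2$. If all fermions share one profile, any one-dimensional analysis can be reused, with $M_V=\sqrt3M_c/\pi$. So can a limit on the oblique parameters $W=Y=M_W^2V$~\cite{wy,clic}.

To remove the assumption of a common profile we use Bhabha scattering, which involves only the electron. Let $w_{L,R}=sV$ for the two chiralities, and let $w_X=s\sum_nc_n^Lc_n^R/m_n^2$. By Cauchy-Schwarz, $|w_X|\le(w_L+w_R)/2$. For $\sin^2\theta_W=1/4$ the $LL$, $RR$ and $LR$ exchange strengths are $\frac43e^2$, $\frac43e^2$ and $\frac23e^2$. With $x=1-y=(1-\cos\theta)/2$, the unpolarized Born distribution for integrated luminosity $\mathcal L$ is
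\begin{equation}
\frac{dn}{dx}=n_0\Big\{2y^2\sum_{h=L,R}\Big(\frac yx+2w_h\Big)^2+x^2(1-w_X)^2+\Big(\frac1x+w_X\Big)^2\Big\},\qquad n_0=\frac{8\pi\alpha^2\mathcal L}{9s}.
\end{equation}
We require $|\cos\theta|\le0.98$ and use the variable $p=xy=\frac14\sin^2\theta$. Symmetrized in $x\leftrightarrow y$, the SM value of the braces is $\frac12(5/p^2-26/p+37-10p)$. Its integrals against $1$, $p$ and $p^2$ are $438.7$, $13.150$ and $0.8656$, so the SM mean of $p$ is $\bar p=0.02997$.

The statistic $T=\sum_{\rm events}(p-\bar p)$ has zero mean in the SM for any luminosity, and variance $0.471\,n_0$. The same elementary integrals give
\begin{equation}
\langle T\rangle=n_0\big[0.850(w_L+w_R)+0.624\,w_X+0.322(w_L^2+w_R^2)+0.177\,w_X^2\big].
\end{equation}
This is positive for every allowed nonzero $(w_L,w_R,w_X)$, so no placement of the electron cancels the signal.

When the two chiralities share a profile, the expected significance is at least $3.38\sqrt{n_0}\,sV$. Setting it equal to 1.96, with $\alpha=1/128$, gives
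\begin{equation}
M_V=21.1~\mathrm{TeV}\,\Big(\frac{s}{\mathrm{TeV}^2}\,\frac{\mathcal L}{\mathrm{ab}^{-1}}\Big)^{1/4}.
\label{reach}
\end{equation}
If they lie at different places, the linear term is smallest at $w_X=-(w_L+w_R)/2$. The limit then applies to the average of their two values of $V$, and hence to the smaller one, with $M_V$ multiplied by $0.68$.

Table~\ref{tab2} collects the results. Its entries for $m_1$ refer to thin branes; at finite width Eq.~(\ref{mass}) gives $m_1>C_\delta M_V/(1+\sqrt3\,\epsilon M_V)$.

\begin{table}[htbp]
\caption{Minimum reach in TeV over all geometries with $\mathrm{Ric}\ge0$ and all fermion positions. The first column converts the $15\sqrt s$ of Ref.~\cite{rizzo} at 5 TeV and assumes a common profile for all fermions. The others are 95\% CL statistical limits from Eq.~(\ref{reach}), which assumes a common profile only for $e_L$ and $e_R$.}
\label{tab2}
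\begin{tabular}{l|c|ccc}
&from Ref.~\cite{rizzo}&3 TeV, 1 ab$^{-1}$&5 TeV, 1 ab$^{-1}$&3 TeV, 5 ab$^{-1}$\\ \hline
$M_V$&41&37&47&55\\ \hline
$M_c$, any $\delta\ge2$, $a\le R_c$&75&66&86&99\\
$M_c$, $\delta=2$, $a=R_c/2$&115&101&131&152\\
$M_c$, $\delta=2$, $a=R_c/10$&174&154&198&230\\
$M_c$, $\delta=3$, $a=R_c/2$&228&201&260&301\\ \hline
$m_1$, $\delta=2$&29&25&33&38\\
$m_1$, $\delta=3$&25&22&29&33\\
$m_1$, any $\delta\le7$&20&17&22&26\\
$m_1$, any $\delta$&16&14&18&21
\end{tabular}
\end{table}

\section{Discussion and Conclusion}

The CLIC reach for TeV-scale extra dimensions does not rest on the simple geometry in which it was first computed. For $\delta\ge2$ and $a\le R_c$, every space of non-negative Ricci curvature gives a larger signal than $S^1/Z_2$ at the same $M_c$, and Eq.~(\ref{vol}) gives the exact minimum. For thin branes, no choice of shape, dimension or position lowers the reach in the lightest KK mass below $\sqrt3C_*/\pi=0.216$ of the value for the model of Ref.~\cite{rizzo}, and this fraction is optimal.

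The inequalities are exact statements about tree-level KK exchange in an unwarped product space. They do not include brane kinetic terms, or independent four-fermion operators that could be tuned against $V$. The optimal constant in Eq.~(\ref{mass}) for fixed $\delta\ge2$ remains open within the ranges of Table~\ref{tab1}, and we have not changed the reaches for classes ($i$) and ($iii$).

Equation~(\ref{reach}) omits radiative corrections, beamstrahlung and detector effects. At the 5~ab$^{-1}$ limit the mean of $\sin^2\theta$ shifts by only $0.05\%$, so these effects will matter in practice. Because the geometric bounds are independent of how $V$ is measured, any more complete analysis can be converted by rescaling Table~\ref{tab2} with its own $M_V$.

\begin{thebibliography}{99}
\bibitem{add} N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, Phys. Lett. B {\bf429}, 263 (1998).
\bibitem{ant} I.~Antoniadis, Phys. Lett. B {\bf246}, 377 (1990).
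\bibitem{rs} L.~Randall and R.~Sundrum, Phys. Rev. Lett. {\bf83}, 3370 (1999).
\bibitem{rizzo} T.~G.~Rizzo, hep-ph/0108235.
\bibitem{rw} T.~G.~Rizzo and J.~D.~Wells, Phys. Rev. D {\bf61}, 016007 (2000); M.~Masip and A.~Pomarol, Phys. Rev. D {\bf60}, 096005 (1999).
\bibitem{cl} K.~Cheung and G.~Landsberg, hep-ph/0110346.
\bibitem{ewfit} {\it Electro-Weak Fits at CLIC}, hep-ph/0211312.
\bibitem{wy} R.~Barbieri, A.~Pomarol, R.~Rattazzi and A.~Strumia, hep-ph/0405040.
\bibitem{clic} J.~de Blas {\it et al.}, {\it The CLIC Potential for New Physics}, arXiv:1812.02093.
\bibitem{many} I.~Antoniadis, K.~Benakli and M.~Quir\'os, hep-ph/9905311; T.~G.~Rizzo, hep-ph/9909232 and hep-ph/9911229.
\bibitem{geom} {\it Geometric Bounds on Kaluza-Klein Masses}, hep-ph/0007177; G.~B.~De Luca, N.~De Ponti, A.~Mondino and A.~Tomasiello, arXiv:2109.11560.
\bibitem{cy} J.~Cheeger and S.-T.~Yau, Commun. Pure Appl. Math. {\bf34}, 465 (1981).
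\bibitem{kls} R.~Kannan, L.~Lov\'asz and M.~Simonovits, Discrete Comput. Geom. {\bf13}, 541 (1995); E.~Milman, Invent. Math. {\bf177}, 1 (2009) and Duke Math. J. {\bf154}, 207 (2010).
\bibitem{gkms} F.~Galaz-Garc\'{\i}a, M.~Kell, A.~Mondino and G.~Sosa, arXiv:1704.05428.
\bibitem{apps} G.~Antonelli, E.~Pasqualetto, M.~Pozzetta and D.~Semola, arXiv:2201.04916. For smooth spaces the concavity is due to Bavard and Pansu, Bayle, and others cited there.
\bibitem{sturm} K.-T.~Sturm, Acta Math. {\bf196}, 133 (2006).
\bibitem{ly} P.~Li and S.-T.~Yau, Acta Math. {\bf156}, 153 (1986); N.~Garofalo and A.~Mondino, arXiv:1306.0494; R.~Jiang, arXiv:1405.0684.
\bibitem{bgl} D.~Bakry, I.~Gentil and M.~Ledoux, {\it Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014), Sec.~4.7; L.~Ambrosio, N.~Gigli and G.~Savar\'e, Duke Math. J. {\bf163}, 1405 (2014).
\bibitem{berard} P.~B\'erard, {\it Spectral Geometry: Direct and Inverse Problems}, Lecture Notes in Mathematics {\bf1207} (Springer, 1986).
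\end{thebibliography}

\end{document}
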